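\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[Dispersion inside strictly convex domains]{Dispersion for the wave equation inside strictly convex domains: a short proof of the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Omega,g)$ be a compact manifold of dimension $d\geq2$ whose boundary is smooth and strictly convex. Ivanovici, Lascar, Lebeau and Planchon proved that Dirichlet waves on $\Omega$ disperse, locally in time, with a loss of $1/4$ in the decay exponent. We give a short proof of their theorem. It rests on a single parametrix, valid however close the source is to the boundary, and on a direct estimate of the resulting sum over the zeros of the Airy function. The only result about glancing rays that we take for granted is Melrose's symplectic normal form.
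\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d\geq2$, with $\partial\Omega\neq\emptyset$. We study the Dirichlet problem
\begin{equation}\label{WE}
(\partial_t^2-\Delta_g)u=0\ \text{ in }\Omega,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\qquad u|_{\partial\Omega}=0 .
\end{equation}
On a closed manifold, geometrical optics and stationary phase show that, for $\varkappa\in C_0^\infty(]0,\infty[)$ and small $|t|$,
\begin{equation}\label{free}
\|\varkappa(-h^2\Delta_g)e^{it\sqrt{-\Delta_g}}\|_{L^1\to L^\infty}\leq Ch^{-d}\min\{1,(h/|t|)^{\frac{d-1}2}\}
\end{equation}
(see \cite{So}). Near a convex boundary, a ray may be reflected arbitrarily often in a given time, and this argument breaks down. Parametrices near gliding rays go back to Andersson and Melrose \cite{AM}, Eskin \cite{Es}, and Melrose and Taylor \cite{MT}, and were designed to follow singularities. Strichartz estimates for arbitrary boundaries were obtained in \cite{BSS} by working on very short time intervals. Pointwise decay across many reflections was first proved by Ivanovici, Lebeau and Planchon \cite{ILP} on the Friedlander model, where they found that swallowtail caustics cost exactly $1/4$ in the exponent of \eqref{free}. Together with Lascar, they then treated the general case \cite{ILLP}.

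We call $\partial\Omega$ strictly convex when its second fundamental form is positive definite. Our purpose is to give a simpler proof of the main result of \cite{ILLP}.

\begin{thm}[{\cite[Theorem 1.1]{ILLP}}]\label{main}
Assume that $\partial\Omega$ is strictly convex, and let $\varkappa\in C_0^\infty(]0,\infty[)$. There are $C,T_0>0$ such that, for every interior point $z_*$, every $h\in(0,1)$ and $|t|\leq T_0$,
\begin{equation}\label{disp}
\|\varkappa(-h^2\Delta_g)e^{it\sqrt{-\Delta_g}}\delta_{z_*}\|_{L^\infty(\Omega)}\leq Ch^{-d}\min\Big\{1,\Big(\frac h{|t|}\Big)^{\frac{d-2}2+\frac14}\Big\}.
\end{equation}
In particular, the same bound holds for $\varkappa(-h^2\Delta_g)u(t)$ when $u$ solves \eqref{WE} with data $(\delta_{z_*},0)$.
\end{thm}

The proof in \cite{ILLP} uses two constructions, according to whether $a=\operatorname{dist}(z_*,\partial\Omega)$ is larger or smaller than $h^{2/3-\epsilon}$, and the second one needs a calculus of gallery modes. It also uses a Taylor expansion of Melrose's canonical transformation, a count of the reflected waves that overlap at a given point, and bounds from \cite{ILP} for degenerate oscillatory integrals in two variables. The recent extension to the Neumann condition \cite{ISS} takes over this analysis, and we know of no other proof.

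None of these steps appears below. Two arguments replace them.

First, the Dirac mass may be traded for a source with small normal frequencies that generates the same wave (Lemma \ref{source}). A Fourier integral operator carries this source to the model, where the problem is solved by the eigenfunctions of $h^2D_X^2+X$ on a half-line. We obtain one formula for all $a>0$, and there are no initial data to match.

Second, we estimate the sum over these eigenfunctions directly. Decompose it according to the normal frequency $r$ at the source. Frequencies $r\leq(h/t)^{1/4}$ need no cancellation, and for the others van der Corput's second derivative test is enough. The only exception is a narrow band of almost tangent directions. It involves a bounded number of reflected waves, and each of them reduces to an integral in one variable.

Several ideas come from earlier work. Transferring the model by Melrose's transformation, and writing the parametrix as a sum over Airy zeros, is the strategy of \cite{ILLP}. That the amplitudes can be made compatible with the boundary condition is due to Melrose and Taylor \cite{MT}; we include a proof. Poisson summation over Airy zeros was introduced in \cite{ILP2}, and the fourth derivative in Section \ref{tangent} expresses the swallowtail found in \cite{ILP}. For the model Schr\"odinger equation, Ivanovici combined a trivial bound on the low modes with a crude summation of the reflected waves \cite{Iv1}, and applied derivative tests to the spectral sum in dimension one \cite{Iv2}. The latter paper is the closest antecedent of Section \ref{transverse}.

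\begin{rmq}
The longer analysis in \cite{ILLP} also shows that \eqref{disp} is optimal, and gives finer bounds for small $a$ which lead to improved Strichartz estimates. We do not reprove these further results.
\end{rmq}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec2} localizes the problem and constructs the parametrix near glancing.
\item Section \ref{sec3} estimates a class of sums over Airy zeros. Apart from the notation of Section \ref{airy}, it can be read independently.
\item Section \ref{sec4} treats the tangential variables and the waves that are reflected at most once, which completes the proof.
\item The appendix solves the transport equation used in Section \ref{sec2}.
\end{itemize}

We write $A\lesssim B$ for $A\leq CB$ with $C$ independent of $h$, of time and of the points involved, and $A\sim B$ for $A\lesssim B\lesssim A$. ``Negligible'' means $O(h^\infty)$. Our solutions and their derivatives are polynomially bounded in $1/h$, so by interpolation the norm in which they are negligible does not matter. We use the standard semiclassical calculus \cite{Zw}, with $D=-i\partial$.

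\section{A parametrix construction}\label{sec2}

\subsection{Localization in phase space}
Let $\Lambda=\sqrt{-\Delta_g}$, and let $(\upsilon_j)$ be a real orthonormal basis with $\Lambda\upsilon_j=\lambda_j\upsilon_j$. We must bound
\[
K(t,z,z_*)=\sum_j\varkappa(h^2\lambda_j^2)e^{it\lambda_j}\upsilon_j(z)\upsilon_j(z_*).
\]
Since $\sum_{\lambda_j\leq\lambda}\upsilon_j(z)^2\lesssim\lambda^d$ uniformly on $\Omega$ \cite[\S17.5]{Ho}, we have $|K|\lesssim h^{-d}$. By this bound and the symmetry of $K$, we may assume
\begin{equation}\label{range}
h\leq|t|\leq T_0,\qquad x:=\operatorname{dist}(z,\partial\Omega)\leq a:=\operatorname{dist}(z_*,\partial\Omega).
\end{equation}
Set $P=h^2(\partial_t^2-\Delta_g)$ and, for a source $F$ on $\R\times\Omega$,
\[
EF(t)=\int_\R\Lambda^{-1}\sin((t-t')\Lambda)F(t')\,dt'.
\]
Thus $h^{-2}EF$ is the difference between the forward and backward Dirichlet solutions of $Pu=F$. A source defined beyond the boundary is restricted to $\Omega$ before $E$ is applied. With $\varkappa_1(\tau)=2i\tau\varkappa(\tau^2)1_{\tau>0}$, we have
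\begin{equation}\label{KE}
K=h^{-1}E\big(\varkappa_1(hD_t)\delta_{(0,z_*)}\big).
\end{equation}
All our sources are negligible away from $(0,z_*)$, and we omit the cut-offs that confine them to a chart. Energy estimates give the following two facts about such sources.
\begin{itemize}
\item[(E1)] For $|t|\leq T_0$, $EF$ is negligible at distance $\geq2T_0$ from $z_*$.
\item[(E2)] Let $T>0$ be fixed. Suppose that $Pu^\pm=F+O(h^\infty)$ on $[-T,T]\times\Omega$, and that $u^\pm$ is negligible on the boundary and near $t=\mp T$. Then $EF=h^2(u^+-u^-)+O(h^\infty)$ for $|t|\leq T$.
\end{itemize}
If $a\geq3T_0$, finite speed of propagation reduces \eqref{disp} to \eqref{free} on a closed manifold containing $\Omega$. By compactness, it remains to consider $z_*$ near a given boundary point.

Take boundary normal coordinates $(x,y')$ centered at that point. We count time among the tangential variables, and write
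\[
w=(x,y),\qquad y=(t,y')\in\R^d,\qquad w_*=(a,y_*),\qquad y_*=(0,y_*').
\]
The dual variables are $(\xi,\eta)$, with $\eta=(\tau,\eta')$. The principal symbol of $P$ is
\[
p=\xi^2+R(w,\eta),\qquad R=|\eta'|^2_{g(x,y')}-\tau^2,
\]
and strict convexity means that $\partial_xR>0$ at $x=0$ when $\eta'\neq0$. The metric is extended smoothly to $x<0$. The theorem will follow from the next statement.

\begin{prop}\label{micro}
Let $\eta_0=(\tau_0,\eta_0')$ satisfy $\tau_0>0$ and $R(0,\eta_0)\leq0$. If $\chi\in C_0^\infty(\R^d)$ is supported close enough to $\eta_0$, and $|w_*|$ and $T_0$ are small enough, then in the range \eqref{range} the function
\[
u_\chi=h^{-1}E\big(\chi(hD_y)\delta_{w_*}\big)\qquad\text{satisfies}\qquad|u_\chi|\lesssim h^{-d}(h/|t|)^{\frac{d-2}2+\frac14}.
\]
\end{prop}

Indeed, a partition of unity writes $\varkappa_1(\tau)$ as a finite sum of such $\chi$, plus a symbol supported where $R\gtrsim\langle\eta\rangle^2$ for $w$ near $0$. This last part of \eqref{KE} is negligible by the usual elliptic estimate. We state that estimate with a little room, for later use.

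\begin{lemma}\label{ell}
Let $B=b(w,hD_y)$, where $b$ has fixed compact support in $w$ and in $\tau\in\,]0,\infty[$, and $|\partial_w^\nu\partial_\eta^{\nu'}b|\lesssim h^{-(|\nu|+|\nu'|)/5}\langle\eta\rangle^{-|\nu'|}$. Assume that $R\gtrsim h^{1/5}\langle\eta\rangle^2$ on the support of $b$. Then $E(BF)=O(h^\infty)$ for every measure $F$ of polynomially bounded mass.
\end{lemma}

\begin{proof}
Let $\Upsilon=e^{\pm it\lambda_j}\upsilon_j$. By the eigenfunction expansion of $E$, it suffices to show that $v=B^*\Upsilon$ is $O((h/\lambda_j)^\infty)$. Unless $h\lambda_j\sim1$, this follows by integration by parts in $t$. Let $h\lambda_j\sim1$. As $B$ is tangential, $v$ vanishes at $x=0$. One integration by parts in $x$ and the sharp G\aa rding inequality in $y$, whose error is $O(h^{3/5})$, give
\[
h^{1/5}\|v\|_{H^1_h}^2\lesssim|\langle Pv,v\rangle|+O(h^\infty),
\]
where $H^1_h$ is the semiclassical Sobolev space on $x>0$. Moreover $Pv=[P,B^*]\Upsilon$ has $L^2$ norm $\lesssim h^{4/5}\|B_1^*\Upsilon\|_{H^1_h}+O(h^\infty)$, where $B_1$ is an operator of the same kind with slightly larger support. Hence $\|B^*\Upsilon\|_{H_h^1}\lesssim h^{3/5}\|B_1^*\Upsilon\|_{H^1_h}+O(h^\infty)$, and we iterate.
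\end{proof}

The case $R(0,\eta_0)<0$ is classical and is treated in Section \ref{onerefl}. For the rest of this section we assume that $R(0,\eta_0)=0$.

\subsection{The normal form}
We use model coordinates $(X,Y)$, with $Y=(Y_1,Y')\in\R\times\R^{d-1}$, and dual coordinates $\zeta=(\sigma,\alpha,\theta)\in\R\times\R\times\R^{d-1}$. Set
\[
p_M=\sigma^2+X-\alpha,\qquad P_M=h^2D_X^2+X-hD_{Y_1}.
\]

\begin{thm}[Melrose \cite{Me}; see also {\cite[\S21.4]{Ho}}]\label{melrose}
Let $f_1,f_2$ be smooth real functions on a symplectic manifold of dimension $2(d+1)$. Assume that, at some point, they vanish, their differentials are independent, and
\[
\{f_1,f_2\}=0,\qquad\{f_1,\{f_1,f_2\}\}\neq0,\qquad\{f_2,\{f_2,f_1\}\}\neq0.
\]
Then there are symplectic coordinates $(X,Y,\zeta)$ centered at that point in which $\{f_1=0\}=\{X=0\}$ and $\{f_2=0\}=\{p_M=0\}$.
\end{thm}

We apply this to $x$ and $p$ at the point $w=0$, $(\xi,\eta)=(0,\eta_0)$. Then $p=\beta p_M$ and $x=\beta'X$ with nonvanishing $\beta,\beta'$. Comparing the two double brackets, and using $\partial_xR>0$, we find $\beta,\beta'>0$. At the origin, $H_p=-\beta(\partial_\sigma+\partial_{Y_1})$ and $H_pt=-2\tau_0$, while $\partial_\sigma$ is proportional to $H_x$. Therefore
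\begin{equation}\label{time}
\partial t/\partial Y_1>0.
\end{equation}

We may arrange that $(w,\zeta)$ are local coordinates. Indeed, the tangent space to the fiber $\{w=0\}$ is Lagrangian and lies in $\{X=0\}$. So it is $\R\partial_\sigma\oplus\Pi$, with $\Pi$ Lagrangian in the $(Y,\alpha,\theta)$ space, and $\partial_{Y_1}\notin\Pi$ by \eqref{time}. Hence $\Pi\cap\{\alpha=0\}$ projects injectively onto a Lagrangian subspace of the $(Y',\theta)$ space. A linear symplectic change of $(Y',\theta)$ turns this subspace into $\{Y'=0\}$, and then $d\zeta$ is injective on $\R\partial_\sigma\oplus\Pi$.

There is thus a generating function $\varphi(w,\zeta)$, with $(\xi,\eta)=\partial_w\varphi$, $(X,Y)=\partial_\zeta\varphi$ and $\det\partial_w\partial_\zeta\varphi\neq0$. Since $\partial_\sigma\varphi=x/\beta'$,
\begin{equation}\label{phi}
\varphi=\varphi_0(y,\alpha,\theta)+x\varphi_1(w,\zeta),\qquad\partial_\sigma\varphi_1>0,\qquad\det\partial_y\partial_{(\alpha,\theta)}\varphi_0\neq0.
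\end{equation}
Moreover, with smooth $c_1,c_2>0$,
\begin{equation}\label{Rform}
R(w,\partial_y\varphi)=c_1x-c_2\alpha.
\end{equation}
To see this, note that $x=\sigma=\alpha=0$ implies $p=\{p,x\}=0$, hence $R=0$. At $x=0$ the left side of \eqref{Rform} does not depend on $\sigma$, so it vanishes on $\{x=\alpha=0\}$. Its differential at the origin is $d(p-\xi^2)=\beta(dX-d\alpha)$, which proves \eqref{Rform}. We need no further expansion of $\varphi$.

Let $\hat v(\zeta)=\int e^{-i(X,Y)\cdot\zeta/h}v\,dXdY$. For an amplitude $b\sim\sum h^jb_j(w,\zeta)$ supported near $0$, set
\[
I_bv(w)=(2\pi h)^{-d-1}\int e^{i\varphi(w,\zeta)/h}b(w,\zeta)\hat v(\zeta)\,d\zeta.
\]
If $x\geq0>X$, then $\partial_\sigma(\varphi-X\sigma)\gtrsim x+|X|$, and the higher $\sigma$ derivatives are $O(x)$. Integration by parts gives, for tempered $v$,
\begin{equation}\label{side}
\operatorname{supp}v\subset\{X\leq-h^{9/10}\}\quad\Longrightarrow\quad I_bv=O(h^\infty)\ \text{ on }x\geq0.
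\end{equation}

\begin{lemma}\label{VW}
There are $\delta_0>0$, a neighborhood $\cU$ of $w=0$, and operators $V=I_b$, $W=I_{b'}$, with $b,b'$ elliptic on $\cU\times\{|\zeta|\leq2\delta_0\}$, such that the following holds in $\cU$. If the frequencies of $v$ lie in $\{|\zeta|\leq\delta_0\}$ up to a negligible error, then $PVv=WP_Mv+O(h^\infty)$. If in addition $v|_{X=0}=0$, then $Vv|_{x=0}=O(h^\infty)$.
\end{lemma}

\begin{proof}
By \eqref{phi}, the second property holds as soon as $b|_{x=0}$ is independent of $\sigma$ near $0$. We turn to the first. The amplitude of $I_{b'}P_M$ is $(p_M+hD_\sigma)b'$. Taking $b'=\beta b+hb''$, we must solve
\[
(-i\mathcal V+c)b_j-p_Mb_j''=D_\sigma b''_{j-1}-(\partial_t^2-\Delta_g)b_{j-1},\qquad\mathcal V=\partial_{(\xi,\eta)}p\cdot\partial_w-\beta\partial_\sigma,
\]
where $c$ is smooth and $b_{-1}=b_{-1}''=0$. It suffices to solve this on $\{p_M=0\}$, since $b_j''$ is then obtained by division. There $\mathcal V=H_p=\beta H_{p_M}$, which reads $-\beta(\partial_\sigma+\partial_{Y_1})$ in the coordinates $(Y,\zeta)$ of this hypersurface. Put $b_0=e^{u_0}$, and $b_j=b_0u_j$ for $j\geq1$. The equations become $(\partial_\sigma+\partial_{Y_1})u_j=f_j$, with $f_j$ known from the previous step.

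By Lemma \ref{transport}, there is a solution whose restriction to $\alpha=\sigma^2$ is even in $\sigma$. A smooth even function is a smooth function of $\sigma^2$ \cite{Wh}, so
\[
u_j=u_j^\flat(Y,\alpha,\theta)+(\alpha-\sigma^2)u_j^\sharp(Y,\zeta).
\]
We extend $u_j$ off $\{p_M=0\}$ as $u_j^\flat+Xu_j^\sharp$. At $x=0$ we have $X=0$ and $Y=\partial_{(\alpha,\theta)}\varphi_0$, so this extension is independent of $\sigma$ there. All steps take place on one fixed closed box. Borel summation and a cut-off finish the proof.
\end{proof}

\subsection{Airy functions}\label{airy}
Let $-\omega_k$, $k\geq1$, be the zeros of $\Ai$. The Dirichlet realization $H$ of $h^2D_X^2+X$ on $\R_+$ has eigenvalues $\alpha_k=h^{2/3}\omega_k$, and an orthonormal basis of eigenfunctions is
\begin{equation}\label{ek}
e_k(X)=\frac{\sqrt{\mu_k}}{2\pi h}\int e^{\frac ih(\sigma^3/3+(X-\alpha_k)\sigma)}d\sigma,\qquad\mu_k=\frac{h^{2/3}}{\Ai'(-\omega_k)^2}.
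\end{equation}
Let $L(\omega)$ be twice the phase of the Airy function at $-\omega$ \cite[\S\S9.8, 9.9]{DLMF}. It is smooth and increasing, with $L(\omega_k)=2\pi k$, $L'(\omega_k)=2\pi\Ai'(-\omega_k)^2$ and $L'(\omega)=2\sqrt\omega(1+O(\omega^{-3}))$. With $\ell(\alpha)=hL(h^{-2/3}\alpha)$, this reads
\begin{equation}\label{l}
\ell(\alpha_k)=2\pi hk,\qquad\mu_k=\frac{2\pi h}{\ell'(\alpha_k)},\qquad\ell'(\alpha)=2\sqrt\alpha\,\big(1+O(h^2\alpha^{-3})\big)\quad\text{for }\alpha\geq h^{2/3},
\end{equation}
and the remainder estimate is stable under $\alpha\partial_\alpha$. In particular $\mu_k\sim\alpha_{k+1}-\alpha_k\lesssim h^{2/3}$, so for every interval $I$,
\begin{equation}\label{count}
\sum_{\alpha_k\in I}\mu_k\lesssim|I|+h^{2/3}.
\end{equation}

\subsection{The source}
Fix a small $\delta>0$. From now on $\operatorname{supp}\chi$ and $w_*$ are close to $\eta_0$ and $0$, depending on $\delta$. Constants written $C$ or $C'$ in this section do not depend on $\delta$.

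\begin{lemma}\label{source}
There is a symbol $\mathfrak a(\xi,\eta)$, bounded in $C^\infty$ uniformly in $h$ and $w_*$, and supported in $|\xi|+|\eta-\eta_0|\leq2\delta$, such that $F=\mathfrak a(hD_w)\delta_{w_*}$ satisfies $u_\chi=h^{-1}EF+O(h^\infty)$. Moreover, $F=Wf+O(h^\infty)$ in $\cU$, where
\begin{equation}\label{f}
\hat f(\zeta)=e^{-i\varphi(w_*,\zeta)/h}\mathfrak c(\zeta),
\end{equation}
and $\mathfrak c$ is bounded in $C^\infty$ and supported in $|\zeta|\leq C\delta$.
\end{lemma}

\begin{proof}
Let $F_0=\chi(hD_y)\delta_{w_*}$, and let $\chi_0\in C_0^\infty(]-\delta,\delta[)$ equal $1$ for $|\xi|\leq\delta/2$. For $w$ near $w_*$ we have $p\geq\xi^2/2$ on the support of $(1-\chi_0(\xi))\chi(\eta)$. We invert $P$ symbolically there, each step gaining $h\langle\xi\rangle^{-1}$, and get
\[
(1-\chi_0(hD_x))F_0=Pq+O(h^\infty),\qquad q=\mathfrak q(hD_w)\delta_{w_*},
\]
where $\mathfrak q$ is a symbol of order $-2$ in $\xi$, supported in $\eta\in\operatorname{supp}\chi$. The trace of $q$ is
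\[
q|_{x=0}=h^{-1}\mathfrak q_0(hD_y)\delta_{y_*},\qquad\mathfrak q_0(\eta)=\frac1{2\pi}\int e^{-ia\xi/h}\mathfrak q\,d\xi=O(\langle a/h\rangle^{-\infty})\ \text{ in }C^\infty.
\]
Choose $\chi_1\in C_0^\infty(]-\delta,\delta[)$ with integral $2\pi$, and set
\[
q_1=\mathfrak q_1(hD_w)\delta_{w_*},\qquad\mathfrak q_1=e^{ia\xi/h}\chi_1(\xi)\mathfrak q_0(\eta).
\]
The decay of $\mathfrak q_0$ makes $\mathfrak q_1$ bounded in $C^\infty$, uniformly in $a>0$. The function $q-q_1$ vanishes at $x=0$, so $EP(q-q_1)=0$ by Green's formula. We may therefore take $F=\chi_0(hD_x)F_0+Pq_1$, which has the required form modulo $O(h^\infty)$.

Now let $f$ be given by \eqref{f}. Write $\varphi(w,\zeta)-\varphi(w_*,\zeta)=(w-w_*)\cdot\nu$ and take $\nu$ as the integration variable in $Wf$. This gives $Wf=\mathfrak a'(hD_w)\delta_{w_*}+O(h^\infty)$, where
\[
\mathfrak a'(\partial_w\varphi)=b'\mathfrak c\,|\det\partial_w\partial_\zeta\varphi|^{-1}+O(h)\qquad\text{at }w=w_*,
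\]
and the lower order terms depend locally on $\mathfrak c$. Since $b'$ is elliptic, $\mathfrak a'=\mathfrak a$ can be solved order by order.
\end{proof}

\subsection{The parametrix}

\begin{prop}\label{param}
There is $T>0$ such that, for $w\in\cU$ with $x\geq0$ and $|t|\leq T$, and uniformly in $a>0$,
\begin{equation}\label{formula}
u_\chi(w)=h^{-d-1}\sum_k\mu_k\iiint\big(e^{i\Phi/h}\mathfrak b\big)(\sigma,s,\alpha_k,\theta)\,d\sigma\,ds\,d\theta+O(h^\infty).
\end{equation}
Here $\mathfrak b$ is bounded in $C^\infty$ and supported in $|(\sigma,s,\alpha,\theta)|\leq C\sqrt\delta$, and
\begin{equation}\label{Phi}
\Phi=\frac{\sigma^3+s^3}3-\alpha(\sigma+s)+G,\qquad G=\varphi(w,\sigma,\alpha,\theta)-\varphi(w_*,-s,\alpha,\theta).
\end{equation}
\end{prop}

\begin{proof}
We solve the model problem with source $f$, apply $V$, and use (E2). As $V$ is not local, the model solution must first be continued slightly beyond $X=0$. This continuation is unstable for negative $\alpha$, so we begin by discarding such frequencies.

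\emph{Step 1: elliptic frequencies.} With a smooth cut-off in $\alpha/h^{1/5}$, write $f=f_1+f_2$, where $\alpha\geq-2h^{1/5}$ on $\operatorname{supp}\hat f_1$ and $\alpha\leq-h^{1/5}$ on $\operatorname{supp}\hat f_2$. Both pieces are negligible in Schwartz norms outside $|(X,Y)|\leq C\delta$. For $x\geq0$ and $\zeta\in\operatorname{supp}\hat f_2$, \eqref{Rform} gives $R(w,\partial_y\varphi)\gtrsim h^{1/5}$. Hence $Wf_2=BWf_2+O(h^\infty)$ on $x\geq0$, with $B$ as in Lemma \ref{ell}. It follows that
\[
u_\chi=h^{-1}EWf_1+O(h^\infty).
\]

\emph{Step 2: the model problem.} On $X\geq0$, define
\begin{equation}\label{vpm}
v^\pm(\cdot,Y)=-\frac ih\int_{\mp\infty}^{Y_1}e^{i(Y_1-Y_1'')H/h}f_1(\cdot,Y_1'',Y')\,dY_1''.
\end{equation}
Then $P_Mv^\pm=f_1$ and $v^\pm|_{X=0}=0$. These functions are polynomially bounded, with their $Y$ derivatives, in $L^\infty_YL^2_X$, and the equation controls their $X$ derivatives. They are negligible for $\pm Y_1\leq-C\delta$ and for $|Y'|\geq C\delta$. As \eqref{vpm} is a convolution in $Y_1$, their frequencies satisfy $|(\alpha,\theta)|\leq C\delta$ and $\alpha\geq-2h^{1/5}$.

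\emph{Step 3: continuation.} We extend $v^\pm$ to $-3h^{9/10}\leq X\leq0$ by solving $P_Mv^\pm=f_1$ from their Cauchy data at $X=0$. With $Z=X/h$, and after a Fourier transform in $Y$, the operator is $-\partial_Z^2+hZ-\alpha$, on an interval of length $3h^{-1/10}$. Let $\mathfrak m(Z,Z',\alpha)$ be the homogeneous solution with data $(0,1)$ at $Z'$.

Without the term $hZ$, it would equal $\sin(\sqrt\alpha(Z-Z'))/\sqrt\alpha$, which is $O(h^{-1/10})$ for $\alpha\geq-3h^{1/5}$. The term $hZ$ adds a Volterra operator of norm $O(h^{7/10})$, so $\mathfrak m$ obeys the same bound. Differentiating the equation then gives $\partial_\alpha^j\mathfrak m=O(h^{-(2j+1)/10})$. Cut off to our frequencies, $\mathfrak m$ is therefore a Fourier multiplier whose kernel decays rapidly on the scale $|Y_1|\sim h^{4/5}$. By variation of constants, the extensions keep all the properties listed in Step 2.

Set $\tilde v^\pm=\psi(h^{-9/10}X)v^\pm$, where $\psi$ is smooth, equals $1$ on $[-1,\infty[$ and vanishes on $]-\infty,-2]$. Then $P_M\tilde v^\pm-f_1$ is supported in $X\leq-h^{9/10}$. Consider the region
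\[
X\geq-3h^{9/10},\qquad|\alpha|\leq C\delta,\qquad|X|+\sigma^2\geq C'\delta,
\]
with $C'$ large. There $p_M\gtrsim|X|+\sigma^2$, and $f_1$ is microlocally negligible. By the elliptic parametrix, so is $\tilde v^\pm$. The cut-off $\psi$ does no harm here: for symbols that lose $h^{-9/10}$ with each $X$ derivative and nothing with the others, the calculus proceeds in powers of $h^{1/10}$. Thus $\tilde v^\pm$ is microlocalized in
\begin{equation}\label{tube}
|X|+|Y'|+|\zeta|\leq C\sqrt\delta,\qquad\pm Y_1\geq-C\delta.
\end{equation}

\emph{Step 4: return to $\Omega$.} Let $u^\pm=V\tilde v^\pm$. By Lemma \ref{VW} and \eqref{side}, $Pu^\pm=Wf_1+O(h^\infty)$ in $\cU\cap\{x\geq0\}$, and $u^\pm|_{x=0}=O(h^\infty)$. By \eqref{tube} and \eqref{time}, $u^\pm$ is negligible outside a $C\sqrt\delta$-neighborhood of a curve that starts at $w=0$ and along which $\pm t$ increases strictly. Choose $T$ small, and then $\delta$ small. For $|t|\leq T$ we can cut $u^\pm$ off inside $\cU$ and extend it by zero, and it is negligible near $t=\mp T$. By (E2),
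\[
u_\chi=hV(\tilde v^+-\tilde v^-)+O(h^\infty).
\]

\emph{Step 5: the formula.} Let $f_\pm=1_{\pm X>0}f$. Expand \eqref{vpm} in the basis \eqref{ek}. Since $\hat f_1=\hat f$ for $\alpha>0$, we get the finite sum
\[
v^+-v^-=\frac{-i}{h(2\pi h)^d}\sum_k\sqrt{\mu_k}\,e_k(X)\iint e^{\frac ih(Y_1\alpha_k+Y'\cdot\theta+s^3/3-\alpha_ks)}\hat f_+(-s,\alpha_k,\theta)\,ds\,d\theta.
\]
Both sides solve $P_Mv=0$, so the identity persists for the extensions. By \eqref{side}, we may drop the cut-off $\psi$ and apply $V$ to the right side, which is defined for all $X$. In view of \eqref{ek}, this replaces $e^{i(X,Y)\cdot\zeta/h}$ by $e^{i\varphi(w,\zeta)/h}b(w,\zeta)$.

It remains to describe $\hat f_+=\hat f-\hat f_-$. By \eqref{phi} and \eqref{f}, the Fourier transform of $f$ in $Y$ is
\[
e^{-i\varphi_0(y_*,\alpha,\theta)/h}(2\pi h)^{-1}\int e^{i(X\sigma-a\varphi_1(w_*,\zeta))/h}\mathfrak c(\zeta)\,d\sigma.
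\]
For $X\leq0$, the $\sigma$ derivative of the phase has modulus $\gtrsim|X|+a$. The integral is thus $O(\langle(|X|+a)/h\rangle^{-\infty})$, with all its $(\alpha,\theta)$ derivatives. Hence $\hat f_-=e^{-i\varphi_0/h}\mathfrak c_-$ with $\mathfrak c_-=O(\langle a/h\rangle^{-\infty})$ in $C^\infty$. For small $\zeta$ we conclude that
\[
\hat f_+=e^{-i\varphi(w_*,\zeta)/h}\big(\mathfrak c-e^{ia\varphi_1(w_*,\zeta)/h}\mathfrak c_-\big),
\]
and the last factor is bounded in $C^\infty$. Finally, as $|\alpha|\leq C\delta$ and $x\geq0$, the regions $|s|\geq C'\sqrt\delta$ and $|\sigma|\geq C'\sqrt\delta$ are non-stationary and can be cut off. This proves \eqref{formula}.
\end{proof}

\section{Dispersion estimates in the normal variable}\label{sec3}

In this section $x$, $a$ and $t$ are simply parameters. In Section \ref{sec4} they will be comparable to the two distances to the boundary and to $|y-y_*|$. Let $\mathcal B\subset\R^3$ be a fixed ball centered at $0$, and consider on $\mathcal B$ the real phase
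\begin{equation}\label{Psi}
\Psi(\sigma,s,\alpha)=\frac{\sigma^3+s^3}3+(x-\alpha)\sigma+(a-\alpha)s+t\alpha+Q(\sigma,s,\alpha).
\end{equation}
We assume that $\nabla Q(0)=0$ and, with subscripts denoting derivatives, that
\begin{equation}\label{Q}
Q=O(t),\qquad Q_\sigma,\,Q_s=O(a),\qquad Q_{\sigma s}=O(a^2/t)\qquad\text{in }C^\infty(\mathcal B).
\end{equation}

\begin{prop}\label{sum}
There is $\eps_0>0$, depending only on $\mathcal B$ and the constants in \eqref{Q}, with the following property. Let $0<t\leq\eps_0$ and $0\leq x\leq a\leq\eps_0t$, and let $b$ be bounded in $C^\infty$ and supported in $|(\sigma,s,\alpha)|\leq\eps_0$. Then
\[
\cS:=\frac1h\sum_k\mu_k\iint\big(e^{i\Psi/h}b\big)(\sigma,s,\alpha_k)\,d\sigma\,ds\qquad\text{satisfies}\qquad|\cS|\lesssim(h/t)^{1/4}.
\]
\end{prop}

We use three classical tools.
\begin{itemize}
\item \emph{Stationary phase} \cite[\S1.1]{So}. Let $\phi$ and $b$ be bounded in $C^\infty$ as functions of $z\in\R^n$ and of parameters. Assume that $|\partial_z\phi|\sim|z-z_c|$ on a fixed ball containing $z_c$ and the support of $b$ well inside. Then $\int e^{i\lambda\phi}b\,dz=\lambda^{-n/2}e^{i\lambda\phi(z_c)}\tilde b$, where $\tilde b$ is bounded in $C^\infty$ as a function of the parameters, uniformly in $\lambda\geq1$.
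\item \emph{Van der Corput's lemma} \cite[Ch.~VIII, \S1]{St}. If $j\geq2$ and $|\phi^{(j)}|\geq\lambda$ on an interval, then $|\int e^{i\phi}b|\lesssim\lambda^{-1/j}(\|b\|_\infty+\|b'\|_1)$ over that interval.
\item \emph{The second derivative test} \cite[Ch.~V, \S4]{Zy}. If $\mathcal F$ is real and $|\mathcal F''|\geq\lambda_2>0$ on $[k_0,k_1]$, then
\begin{equation}\label{vdc}
\Big|\sum_{k_0\leq k\leq k_1}e^{2\pi i\mathcal F(k)}\Big|\lesssim\big(1+|\mathcal F'(k_1)-\mathcal F'(k_0)|\big)\big(1+\lambda_2^{-1/2}\big).
\end{equation}
\end{itemize}

Let $c_0$ be a small absolute constant, to be fixed in Section \ref{tangent}. Below, $o(\cdot)$ refers to $\eps_0\to0$ with $c_0$ fixed. Set
\[
m=\frac a{t+\sqrt a},\qquad r_0=\max(h^{1/3},c_0m).
\]
We have $a/m=t+\sqrt a\leq2\eps_0$ and $a^2/(tm^2)\leq2(t+a/t)\leq4\eps_0$ when $a>0$. Hence, for $r\geq r_0$,
\begin{equation}\label{small}
a=o(r),\qquad a^2/t=o(r^2),\qquad a^{3/2}/t=o(r).
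\end{equation}
Taylor's formula and \eqref{Q} give, with coefficients estimated in $C^\infty$,
\begin{equation}\label{taylor}
\begin{gathered}
Q_\sigma=O(a)\sigma+O(a^2/t)s+O(a)\alpha,\qquad Q_s=O(a^2/t)\sigma+O(a)s+O(a)\alpha,\\
Q_\alpha=O(a)\sigma+O(a)s+O(t)\alpha.
\end{gathered}
\end{equation}

Let $\psi\in C_0^\infty(]-2,2[^2)$ equal $1$ on $[-1,1]^2$, and put $\psi_r=\psi(s/r,(\alpha-a)/r^2)$. We write $\cS=\sum_r\cS_r$, where $r$ runs over $2^jr_0$, $j\geq0$. The term $\cS_{r_0}$ has amplitude $b\psi_{r_0}$, and the others have amplitude $b(\psi_r-\psi_{r/2})$. The latter vanish unless $r\lesssim\sqrt{\eps_0}$.

Since $\partial_\sigma^3\Psi=2+O(a)$, the $\sigma$ integral is always $O(h^{1/3})$. Together with \eqref{count}, this gives
\begin{equation}\label{crude}
|\cS_r|\lesssim h^{1/3}\lambda,\qquad\lambda:=r^3/h\geq1.
\end{equation}
Terms of size $h^{1/3}$ are acceptable, because $h^{1/3}\leq(h/t)^{1/4}$. In particular, \eqref{crude} disposes of $\cS_{r_0}$ when $r_0=h^{1/3}$.

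\subsection{The transverse part $r>r_0$}\label{transverse}

\begin{lemma}\label{lemtrans}
Let $\kappa=(h/t)^{1/4}$. For $r>r_0$, we have $|\cS_r|\lesssim\min(r,\kappa^{4/3}r^{-1/3})+h^{1/3}\lambda^{-1}$.
\end{lemma}

These bounds sum to $O(\kappa)$ over dyadic $r$, as required.

\begin{proof}
\emph{Step 1: reduction to an exponential sum.} Put $s=rS$ and $\alpha=a+r^2A$. By \eqref{small} and \eqref{taylor},
\[
r^{-2}\Psi_s=S^2-A+o(1)\quad\text{in }C^\infty\text{ with respect to }(\sigma,S,A).
\]
Where $|S^2-A|\geq1/16$, two integrations by parts in $S$ improve \eqref{crude} to $h^{1/3}\lambda^{-1}$. So we may assume that $|S^2-A|\leq1/8$. Then $\alpha$ belongs to $I=[a+r^2/8,a+2r^2]$. Stationary phase in $S$, with parameters $(\sigma,A)$, gives two terms. Each has a factor $(h/r)^{1/2}$ and a critical point $s_c=r(\pm\sqrt A+o(1))$.

Next put $\rho^2=r^2+a-x$, so that $\alpha-x\sim\rho^2$ on $I$, and $\sigma=\rho\Sigma$. The $\sigma$ derivative of the new phase is
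\[
\Psi_\sigma(\sigma,s_c,\alpha)=\rho^2\Big(\Sigma^2-\frac{\alpha-x}{\rho^2}+o(1+|\Sigma|)\Big),
\]
and the derivatives of the last term in $(\Sigma,A)$ are $o(1)$. There are two non-degenerate critical points. Away from them the bracket has modulus $\gtrsim1+\Sigma^2$. That part of the $\sigma$ integral is $O(\rho(h/\rho^3)^2)=O(r\lambda^{-2})$, and it contributes $O(h^{1/3}\lambda^{-7/6})$ to $\cS_r$. Near the critical points, stationary phase gives a factor $(h/\rho)^{1/2}\leq(h/r)^{1/2}$. Up to $O(h^{1/3}\lambda^{-1})$, $\cS_r$ is therefore a sum of four terms
\begin{equation}\label{expsum}
\frac1r\sum_k\mu_kB(\alpha_k)e^{i\phi(\alpha_k)/h},\qquad\phi(\alpha)=\Psi(\sigma_c(\alpha),s_c(\alpha),\alpha),
\end{equation}
where $B$ is supported in $I$ and $|B|+r^2|B'|\lesssim1$. By \eqref{count}, each of them is $O(r)$. From now on we assume that $r\geq\kappa$.

\emph{Step 2: the phase.} We write $\cO(M)$ for a function on $I$ that is $O(M)$ together with all its derivatives $(r^2\partial_\alpha)^j$. Let $\gamma=a+r^2$. Then $\alpha=\cO(\gamma)$, $s_c=\cO(r)$ and $\sigma_c=\cO(\rho)$, with $\rho\leq r+\sqrt a$. At the critical point, \eqref{small} and \eqref{taylor} give
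\[
Q_\sigma=\cO(a\rho),\qquad Q_s=\cO(ar),\qquad Q_\alpha=\cO(a+tr^2).
\]
Now $\sigma_c^2=\alpha-x-Q_\sigma$, $s_c^2=\alpha-a-Q_s$ and $\phi'=t-\sigma_c-s_c+Q_\alpha$. So, with independent signs,
\begin{equation}\label{phiprime}
\phi'=t\pm\sqrt{\alpha-x}\pm\sqrt{\alpha-a}+\cO(a+tr^2).
\end{equation}
Regard $\mathcal F=\phi/(2\pi h)$ as a function of the continuous variable $k=\ell(\alpha)/(2\pi h)$. Then
\[
\frac{d\mathcal F}{dk}=\frac{\phi'}{\ell'},\qquad\frac{d^2\mathcal F}{dk^2}=\frac{\pi h}{\alpha\ell'^2}\,\mathcal D,\qquad\mathcal D=2\alpha\phi''-\frac{2\alpha\ell''}{\ell'}\phi'.
\]
By \eqref{l} and \eqref{phiprime}, $d\mathcal F/dk=t/\ell'+O(1)$, which varies by $O(1+tr^2\gamma^{-3/2})$ on $I$. Also $|d^2\mathcal F/dk^2|\sim h\gamma^{-2}|\mathcal D|$. Since $(2\alpha\partial_\alpha-1)\sqrt{\alpha-x}=x/\sqrt{\alpha-x}$, we find
\begin{equation}\label{D}
\mathcal D=-t+g(\alpha)+\cO\Big(\frac\gamma{r^2}(a+tr^2)+\frac{h^2}{r^6}\Big),\qquad g=\pm\frac x{\sqrt{\alpha-x}}\pm\frac a{\sqrt{\alpha-a}}.
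\end{equation}
The size of the error is $a+a^2/r^2+t\gamma+h^2r^{-6}$. This is $o(t)$, by \eqref{small} and because $h^2\kappa^{-6}=t\sqrt{ht}$.

As $x\leq a$, the second term of $g$ dominates the first, and so does its logarithmic derivative. For all choices of signs, $g$ is therefore monotone, and
\[
|g'|\geq\frac{|g|}{4(\alpha-a)}.
\]
The set $\{\alpha\in I:|g-t|\leq t/2\}$ is thus an interval, on which $|\mathcal D'|\gtrsim t/r^2$. Outside it, $|\mathcal D|\geq t/4$. Consequently, for $0<\nu\leq1/4$, the set $\{|\mathcal D|<\nu t\}$ is an interval, possibly empty, of length $O(\nu r^2)$.

\emph{Step 3: summation.} Take $\nu=\frac14(\kappa/r)^{4/3}$. Since $\nu r^2\gtrsim\kappa^2\geq h^{2/3}$, \eqref{count} shows that this interval contributes $O(\nu r)$ to \eqref{expsum}. On the (at most two) remaining intervals, we apply \eqref{vdc} with $\lambda_2\sim h\nu t\gamma^{-2}\lesssim1$. The weight $\mu_kB(\alpha_k)$ has size and total variation $O(h\gamma^{-1/2})$. By partial summation, these intervals contribute at most a constant times
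\[
\frac h{r\sqrt\gamma}\Big(1+\frac{tr^2}{\gamma^{3/2}}\Big)\frac\gamma{\sqrt{h\nu t}}=\frac{\kappa^2}{r\sqrt\nu}\Big(\sqrt\gamma+\frac{tr^2}\gamma\Big)\lesssim\frac{\kappa^2}{r\sqrt\nu}.
\]
With our choice of $\nu$, both contributions are $O(\kappa^{4/3}r^{-1/3})$.
\end{proof}

\subsection{The tangent part $r=r_0$}\label{tangent}
The next lemma completes the proof of Proposition \ref{sum}.

\begin{lemma}
If $r=r_0=c_0m>h^{1/3}$, then $|\cS_r|\lesssim(h/t)^{1/4}$.
\end{lemma}

\begin{proof}
As $m\leq\sqrt a$, we have $|s|\leq2r$ and $|\alpha-a|\leq2r^2\leq2c_0^2a$ on the support. Moreover $a\geq c_0^{-2}h^{2/3}$. For small $c_0$, \eqref{l} therefore gives $\ell'\sim a^{1/2}$, $\ell''\sim a^{-1/2}$ and $|\ell^{(j)}|\lesssim a^{3/2-j}$ on $[a/2,2a]$.

\emph{Step 1: reduction to a bounded number of waves.} If $|\sigma|\geq2\sqrt a$, then $\Psi_\sigma\geq\sigma^2/2$. After two integrations by parts, this region contributes $O(h^{-1}r^3\cdot h^2a^{-5/2})=O(h/a)=O(h^{1/3})$. So we cut off to $|\sigma|\leq3\sqrt a$. By \eqref{l} and Poisson summation in $k$, what remains is
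\[
\frac1h\sum_{N\in\mathbb Z}\iiint e^{i\Psi_N/h}\tilde b\,d\sigma\,ds\,d\alpha,\qquad\Psi_N=\Psi-N\ell(\alpha),
\]
where $\tilde b$ is $b$ times the cut-offs. With $\sigma_N=t-N\ell'(a)$,
\[
\partial_\alpha\Psi_N=\sigma_N-\sigma-s+Q_\alpha-N\big(\ell'(\alpha)-\ell'(a)\big).
\]
Here $Q_\alpha=O(a)=o(r)$. Since $|N|\sqrt a\lesssim t+\sqrt a+|\sigma-\sigma_N|$, the last term is
\[
O(|N|r^2/\sqrt a)=O(c_0r+c_0^2|\sigma-\sigma_N|).
\]
Both bounds are stable under $r^2\partial_\alpha$. Hence $|\partial_\alpha\Psi_N|\geq|\sigma-\sigma_N|/2$ when $|\sigma-\sigma_N|\geq5r$, and there we integrate by parts twice in $\alpha$. The intervals $[-3\sqrt a,3\sqrt a]-\sigma_N$ have bounded overlap. So the total contribution of these regions, over all $N$, is at most a constant times
\[
\frac{r^3}h\int_{|u|\geq5r}\Big(\frac h{r^2u}\Big)^2du\lesssim\frac h{r^2}\leq h^{1/3}.
\]
We may thus cut off to $|\sigma-\sigma_N|\leq10r$. This forces $|\sigma_N|\leq4\sqrt a$, which leaves a bounded number of $N$. Those that are not zero satisfy, with absolute constants,
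\begin{equation}\label{N}
|N|\sim1+t/\sqrt a=\sqrt a/m.
\end{equation}

\emph{Step 2: reduction to one variable.} Put $\sigma=\sigma_N+m\Sigma$, $s=mS$ and $\alpha=a+m^2A$. The new variables are $O(c_0)$ on the support. By \eqref{small} and \eqref{taylor},
\[
\Psi_N=\Psi_N(\sigma,0,a)+m^3\Theta,\qquad\Theta=\frac{S^3}3-A(S+\Sigma)-g_N(A)+o(1)\ \text{ in }C^\infty,
\]
where $g_N(A)=Nm^{-3}\big(\ell(\alpha)-\ell(a)-\ell'(a)(\alpha-a)\big)$. By \eqref{N}, the derivatives of $g_N$ are bounded by absolute constants for $|A|\leq1/2$. Also $g_N'(0)=0$, and $|g_N''(0)|\sim1$ if $N\neq0$.

The Hessian of $\Theta$ in $(S,A)$ has determinant $-1+O(c_0)+o(1)$. For small $c_0$, stationary phase applies in these two variables, with large parameter $m^3/h$. The $N$-th term becomes
\begin{equation}\label{1D}
\int e^{i\phi_N(\sigma)/h}B_N(\sigma)\,d\sigma,\qquad\phi_N=\Psi_N(\sigma,0,a)+m^3\Theta_c(\Sigma),
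\end{equation}
where $\Theta_c$ is the critical value and $\|B_N\|_\infty+\|B_N'\|_1\lesssim1$.

\emph{Step 3: reflected waves.} Let $N\neq0$, and first ignore the term $o(1)$ in $\Theta$. The critical point satisfies $A=S^2$ and $S=-\Sigma-g_N'(S^2)$. Hence
\[
\Theta_c'(\Sigma)=-S^2=-\Sigma^2-2g_N''(0)\Sigma^3+O(\Sigma^4).
\]
Restoring the error term, we get $\Theta_c^{(4)}=-12g_N''(0)+O(c_0)+o(1)$ on the support. We fix $c_0$ so small that this is bounded away from zero. As $\partial_\sigma^4\Psi=O(a)$, it follows that $|\phi_N^{(4)}|\gtrsim1/m$. By van der Corput's lemma, \eqref{1D} is $O((hm)^{1/4})$, and $m\leq a/t\leq1/t$.

\emph{Step 4: the direct wave.} Let $N=0$. In the original variables, the critical point satisfies
\[
s_c=t-\sigma+Q_\alpha,\qquad\alpha_c=a+s_c^2+Q_s,
\]
and its first derivatives in $\sigma$ are bounded. So $s_c'=-1+O(t)$ and $\alpha_c'=-2s_c+O(tm+a)$. From $\phi_0'=\sigma^2+x-\alpha_c+Q_\sigma$ we obtain
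\[
\phi_0''=2(\sigma+s_c)+O(tm+a)=2t+o(t).
\]
Thus \eqref{1D} is $O(\min(1,(h/t)^{1/2}))=O((h/t)^{1/4})$.
\end{proof}

\section{Dispersion estimates: end of the proof}\label{sec4}

It remains to prove Proposition \ref{micro}. By (E1), we may assume that $|w-w_*|\lesssim T_0$.

\subsection{Transverse reflection}\label{onerefl}
Let $R(0,\eta_0)<0$. We recall the classical construction. Near $w=0$, solve
\[
\partial_x\phi_\pm=\pm\sqrt{-R(w,\partial_y\phi_\pm)},\qquad\phi_\pm|_{x=a}=(y-y_*)\cdot\eta.
\]
Let $\tilde\phi_\pm$ solve the equation with the opposite root, with $\tilde\phi_\pm=\phi_\pm$ on $x=0$. The usual transport equations give solutions $U_\pm=h^{-d-1}\int e^{i\phi_\pm/h}b_\pm\,d\eta$ of $PU_\pm=O(h^\infty)$, and likewise $\tilde U_\pm$. Their amplitudes are bounded in $C_0^\infty$, and can be chosen so that, modulo $O(h^\infty)$,
\[
U_+=U_-\ \text{ and }\ h^2\partial_x(U_+-U_-)=\chi(hD_y)\delta_{y_*}\ \text{ on }x=a,\qquad\tilde U_\pm=U_\pm\ \text{ on }x=0.
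\]
As $t$ increases, $U_+$ and $\tilde U_-$ travel towards smaller $x$, and the other two waves towards larger $x$. So (E2) applies to $u^\pm=\pm(1_{x<a}U_\pm+1_{x>a}U_\mp-\tilde U_\pm)$, and gives
\[
u_\chi=h(U_++U_--\tilde U_+-\tilde U_-)+O(h^\infty).
\]
By Taylor's formula, each of the four phases equals $v\cdot(\pm\sqrt{-R(w_*,\eta)},\eta)+O(|v|^2)$ in $C^\infty_\eta$. Here $v=(x-a,y-y_*)$ for $\phi_\pm$, and $v=(-x-a,y-y_*)$ for $\tilde\phi_\pm$. The main term is a linear form on the light cone, which has $d-1$ nonzero principal curvatures, and $|v|$ is small. Stationary phase, with large parameter $|v|/h\geq|t|/h$, gives $|u_\chi|\lesssim h^{-d}(h/|t|)^{(d-1)/2}$. This is better than we need.

\medskip
Now let $R(0,\eta_0)=0$. The constants are chosen in the following order. First comes a small $\eps>0$, which depends only on $\varphi$ and is fixed in Section \ref{near}. Then we choose $\delta\ll\eps^2$, then the support of $\chi$ and the bound on $|w_*|$, and finally $T_0\ll\eps$.

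\subsection{Glancing frequencies, $a\geq\eps|t|$}
Let $F$ be the source from Lemma \ref{source}. The rays issued from its wave front set start with $|\xi|\leq2\delta$. During a time $4|t|$ their normal velocity is $O(\delta+T_0)\ll\eps$, so they stay in $x\geq a/2$.

Dilate space-time about $w_*$ by the factor $1/|t|$. The metrics remain bounded in $C^\infty$, and the semiclassical parameter becomes $\hbar=h/|t|$. The rays now stay at distance at least $\eps/2$ from the boundary. By propagation of singularities without boundary, the free forward and backward solutions with source $F$ are $O(\hbar^\infty)$ near the boundary, for rescaled times in $[-2,2]$. By finite speed of propagation, only a bounded region matters, and (E2) applies there uniformly. Undoing the dilation, we find at time $t$
\[
u_\chi=h^{-1}\tilde EF+O(h^{-d}\hbar^\infty),
\]
where $\tilde E$ and $\tilde\Lambda$ denote the analogues of $E$ and $\Lambda$ on a closed manifold containing $\Omega$. The time frequencies of $F$ are close to $\tau_0/h$. So, for some $\varkappa_2\in C_0^\infty(]0,\infty[)$,
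\[
h^{-1}\tilde EF(t)=\int\varkappa_2(h\tilde\Lambda)e^{i(t-t')\tilde\Lambda}F(t')\,dt'+O(h^\infty),\qquad\|F(t')\|_{L^1}=O(h^{-1}\langle t'/h\rangle^{-\infty}).
\]
By \eqref{free}, we again obtain $|u_\chi|\lesssim h^{-d}(h/|t|)^{(d-1)/2}$.

\subsection{Glancing frequencies, $x\leq a\leq\eps|t|$}\label{near}
We use Proposition \ref{param}. Write $y-y_*=\varrho n$ with $|n|=1$, so that $h\leq|t|\leq\varrho\lesssim T_0$. By \eqref{phi} and \eqref{Phi},
\begin{equation}\label{G}
\varrho^{-1}G=n\cdot\partial_y\varphi_0(0,\alpha,\theta)+O(\eps)
\end{equation}
in $C^\infty$ with respect to $(\sigma,s,\alpha,\theta)$, on a fixed neighborhood of $0$.

By \eqref{phi} and \eqref{Rform}, the map $(\alpha,\theta)\mapsto\partial_y\varphi_0(0,\alpha,\theta)$ is a local diffeomorphism. It sends $\{\alpha=0\}$ onto a piece of the cone $\{R(0,\eta)=0\}\subset\R^d$, which has $d-2$ nonzero principal curvatures. Let $\pm n_0$ be the unit normals to this cone at $\eta_0$. At the origin, the main term of \eqref{G} is critical in $\theta$ only if $n=\pm n_0$. In that case its $\theta$ Hessian has rank $d-2$, and its $\alpha$ derivative is not zero. We choose linear coordinates $\theta=(\theta_1,\theta')\in\R\times\R^{d-2}$ in which the $\theta'$ block of this Hessian is invertible. Let $\eps_1>0$ be small, depending only on $\varphi$, and take $\eps\ll\eps_1$.

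Suppose first that $n$ is within $\eps_1$ of $\pm n_0$. Freeze $\theta_1$ and apply stationary phase in $\theta'$ (there is nothing to do if $d=2$). We gain $(h/\varrho)^{(d-2)/2}$, and $G$ is replaced by its critical value $\cG(\sigma,s,\alpha)$. This function is defined on a ball $\mathcal B$ that does not depend on $\eps$. It satisfies $\cG=O(\varrho)$ in $C^\infty$, $|\cG_\alpha|\sim\varrho$, and
\[
\cG_\sigma=x\,(\partial_\sigma\varphi_1)(w,\sigma,\alpha,\theta_1,\theta_c'),\qquad\cG_s=a\,(\partial_\sigma\varphi_1)(w_*,-s,\alpha,\theta_1,\theta_c').
\]
Differentiating $\partial_{\theta'}G=0$ gives $\partial_s\theta_c'=O(a/\varrho)$, and hence $\cG_{\sigma s}=O(a^2/\varrho)$, both in $C^\infty$. All these constants depend only on $\varphi$.

We may assume that $\cG_\alpha>0$, by taking complex conjugates and changing $(\sigma,s)$ to $(-\sigma,-s)$ if necessary. We may also assume that $\cG_\sigma(0)\leq\cG_s(0)$, by exchanging $\sigma$ and $s$. Up to an additive constant, the phase then has the form \eqref{Psi}--\eqref{Q}, with $(x,a,t)$ replaced by
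\[
\cG_\sigma(0)\geq0,\qquad\cG_s(0)\sim a\leq\eps\varrho,\qquad\cG_\alpha(0)\sim\varrho.
\]
We fix $\eps\ll\eps_0$, so that Proposition \ref{sum} applies. Integrating in $\theta_1$, we get
\[
|u_\chi(w)|\lesssim h^{-d}(h/\varrho)^{\frac{d-2}2+\frac14}\leq h^{-d}(h/|t|)^{\frac{d-2}2+\frac14}.
\]

For the other directions $n$, \eqref{G} gives $|\partial_\theta G|\gtrsim\varrho$ on the support of $\mathfrak b$. Then $b=e^{-i\alpha}\int e^{iG/h}\mathfrak b\,d\theta$ is $O((h/\varrho)^\infty)$ in $C^\infty$. We apply Proposition \ref{sum} to this amplitude, with $x=a=0$, $t=h$ and $Q=0$, and obtain $u_\chi(w)=O(h^{-d}(h/\varrho)^\infty)$. This proves Proposition \ref{micro}, and with it Theorem \ref{main}.\qed

\section{Appendix}

We solve the transport equation that was used in Lemma \ref{VW}. The variables $(Y',\theta)$ are smooth parameters and are omitted, and we write $Y$ for $Y_1$.

\begin{lemma}\label{transport}
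Let $f\in C_0^\infty(\R^3)$. There is a smooth function $u(Y,\sigma,\alpha)$, defined for $|\sigma|<1$, such that
\[
(\partial_\sigma+\partial_Y)u=f,\qquad u(Y,\sigma,\sigma^2)=u(Y,-\sigma,\sigma^2).
\]
\end{lemma}

\begin{proof}
Let $u_1=\int_0^\sigma f(Y-\sigma+s,s,\alpha)\,ds$ and $g(Y,\sigma)=u_1(Y,\sigma,\sigma^2)-u_1(Y,-\sigma,\sigma^2)$. The function $g$ is odd in $\sigma$ and compactly supported in $Y$. It suffices to find a smooth $k(Y,\sigma)$, even in $\sigma$, such that
\begin{equation}\label{diff}
k(Y+\sigma,\sigma)-k(Y-\sigma,\sigma)=g(Y,\sigma).
\end{equation}
Indeed, we can then write $k=\tilde k(Y,\sigma^2)$ with $\tilde k$ smooth \cite{Wh}, and take $u=u_1+\tilde k(Y-\sigma,\alpha)$.

Let $\psi\in C_0^\infty(]-1,1[)$ be even and equal to $1$ near $0$. Split $g=g_1+g_2$, with $g_1=\psi(\sigma D_Y)g$. Define $k_1$ by
\[
\partial_Yk_1=\frac{\sigma D_Y\,\psi(\sigma D_Y)}{\sin(\sigma D_Y)}\,\frac g{2\sigma},\qquad k_1|_{Y=0}=0.
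\]
It is smooth and even in $\sigma$. Integration over $[Y-\sigma,Y+\sigma]$ is the multiplier $2\sin(\sigma D_Y)/D_Y$, so $k_1$ solves \eqref{diff} with right side $g_1$.

Since $1-\psi$ vanishes near $0$, the function $g_2$ and its $\sigma$ derivatives are $O(|\sigma|^\infty)$ in the Schwartz space of the variable $Y$. Set
\[
k_2(Y,\sigma)=-\sum_{n\geq0}g_2\big(Y+(2n+1)|\sigma|,|\sigma|\big).
\]
Locally in $Y$, summing and differentiating this series costs only finitely many powers of $|\sigma|^{-1}$. Hence $k_2$ is smooth, even, and flat at $\sigma=0$. It solves \eqref{diff} with right side $g_2$: for $\sigma>0$ the sum telescopes, and both sides are odd in $\sigma$. We take $k=k_1+k_2$.
\end{proof}

\end{document}
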